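# The convergence problem in mean field games, uniformly in time and in the ergodic regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Lasry–Lions monotone games on the torus, we prove that the closed-loop $N$-player Nash system converges to the master equation uniformly in the time horizon. We also treat the ergodic Nash system, whose convergence was posed as an open problem by Cardaliaguet and Rainer. It has solutions with oscillation bounded in $N$, and every such sequence converges, with a rate. For bounded controls and $d\le3$, the payoffs of all symmetric solutions converge, with no boundedness hypothesis.

## 1. Introduction

### Setting

Player $i$ controls $dX^i=\alpha^i dt+\sqrt2\,dB^i$ on $\mathbb T^d$, with $\alpha^i\in\mathbb A$. Her running cost is $L(X^i,\alpha^i)+F(X^i,m_X^{N,i})$, where
$$m_x^{N,i}=\frac1{N-1}\sum_{j\ne i}\delta_{x_j},\qquad m^N_x=\frac1N\sum_j\delta_{x_j}.$$
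Let $H(y,p)=\sup_{\alpha\in\mathbb R^d}(-\alpha\cdot p-L(y,\alpha))$, and let $H_{\mathbb A}$ be the supremum over $\mathbb A$. Feedback equilibria are described by the Nash system on $(\mathbb T^d)^N$:
$$-\partial_tv_i-\Delta v_i+H_{\mathbb A}(x_i,D_iv_i)-\sum_{j\ne i}\alpha_j\cdot D_jv_i=F(x_i,m_x^{N,i}),\tag{N}$$
where $\alpha_j=-\partial_pH_{\mathbb A}(x_j,D_jv_j)$ and $v_i(T,x)=G(x_i,m^{N,i}_x)$.

The **ergodic Nash system (EN)** is the stationary system in which $-\partial_tv_i$ is replaced by an unknown constant $\lambda_i$. All solutions are classical. A solution of (EN) is *symmetric* if $\lambda_i=\lambda$ and $v_i(x)=v(x_i;(x_j)_{j\ne i})$, with $v$ symmetric in its last $N-1$ arguments.

The mean field game system is
$$-\partial_tu-\Delta u+H(y,Du)=F(y,m_t),\qquad \partial_tm-\Delta m+\operatorname{div}(\beta m)=0,\tag{MFG}$$
where $\beta=-H_p(y,Du)$ and $u(T)=G(\cdot,m_T)$. We use the hypotheses of Cardaliaguet and Porretta [CP], with smooth data.

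- $H$ is smooth, $C^{-1}I\le H_{pp}\le CI$, and $H_{pp}$ is Lipschitz in $p$. For some $\vartheta\in(0,1)$, $|H_{yy}|\le C(1+|p|)^{1+\vartheta}$ and $|H_{yp}|\le C(1+|p|)^\vartheta$.
- $F$ and $G$ are $C^1$ in $m$. All space derivatives of $F,G,\frac{\delta F}{\delta m},\frac{\delta G}{\delta m}$ are bounded and Lipschitz in $m$.
- $\langle F(\cdot,m)-F(\cdot,m'),m-m'\rangle\ge0$, and likewise for $G$.

We take two facts from [CP].

1. For each initial time and measure, (MFG) has a unique solution, and $\|Du\|_\infty$ is bounded in terms of the bounds on the data, independently of $T$. The solution of the master equation is characterized by $U^T(t,\cdot,m_t)=u(t,\cdot)$.
2. Let $(\bar\lambda,\bar u,\bar m)$ be the unique solution of the stationary ergodic game. As $T\to\infty$, $U^T(0,y,m)-\bar\lambda T$ converges to a solution $\chi(y,m)$ of the ergodic master equation.

The set $\mathbb A$ is either $\mathbb R^d$ or a closed ball centred at $0$ of radius $R\ge R_0$. Here $R_0$ bounds all the feedbacks $\beta$, so the constraint does not affect the limit game.

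Fix an integer $s>d/2+2$, and write $\|\cdot\|_{\pm s}$ for the norm of $H^{\pm s}(\mathbb T^d)$. The maps $F$ and $G$ are Lipschitz from $\|\cdot\|_{-s}$ to $\|\cdot\|_s$.

### Previous results

For fixed $T$, Cardaliaguet, Delarue, Lasry and Lions [CDLL] proved convergence of (N) with error $C_T/N$. Other fixed-horizon approaches are due to Lacker [La] and to Cirant, Jackson and Redaelli [CJR]. For solvability at fixed $N$, see [BF1, BF2].

Ergodic games are known to converge when each player observes only her own state [LL, ABC]. Cardaliaguet and Rainer [CR] showed that convergence fails for strategies with memory, even for symmetric payoffs and $F=F(m)$. They state the convergence of (EN) as an open problem, and note that the method of [CDLL] does not seem to apply. Cohen and Zell [CZe] also record the ergodic Markovian problem as open.

To my knowledge, the only uniform-in-time convergence theorem for a Nash system is Redaelli's [R]. It treats quadratic solutions of linear-quadratic games under strong displacement monotonicity. The nonlinear long-time results of Cohen and Zitridis [CZi] concern open-loop equilibria.

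### New results

Put $\varepsilon_N=N^{-1/2}\log N$, and let $\operatorname{Ent}$ denote relative entropy.

**Theorem 1.** There are $C,\gamma,N_0>0$, independent of $T$, such that for $N\ge N_0$ every solution of (N) satisfies
$$\operatorname{osc}_x\big[v_i(t,x)-U^T(t,x_i,m^N_x)\big]\le C\varepsilon_N,$$
$$|v_i(t,x)-U^T(t,x_i,m^N_x)|\le C\,\frac{\log N+T-t}{\sqrt N}.$$
Let $X$ be the equilibrium process started at $x$, and let $(u,m)$ solve (MFG). Then, for $t\le T$,
$$N\,\mathbb E\|m^N_{X_t}-m_t\|_{-s}^2+\sum_i\mathbb E\!\int_t^{(t+1)\wedge T}\!|\alpha_i-\beta(r,X^i_r)|^2dr\le C\big(1+Ne^{-\gamma t}\|m^N_x-m_0\|_{-s}^2\big).$$
Also $\operatorname{Ent}(\operatorname{Law}X_t\mid m_t^{\otimes N})\le C(1+Ne^{-\gamma t})$ for $1\le t\le T$.

**Theorem 2.**

(a) For every $K$ there are $C,N_0$ with the following property. If $N\ge N_0$, every solution of (EN) with $\max_i\operatorname{osc}v_i\le K$, symmetric or not, satisfies
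$$|\lambda_i-\bar\lambda|\le CN^{-1/2},\qquad \operatorname{osc}_x\big[v_i(x)-\chi(x_i,m^N_x)\big]\le C\varepsilon_N.$$
Its invariant law $\rho$ satisfies
$$\operatorname{Ent}(\rho\mid\bar m^{\otimes N})+\sum_i\int|\alpha_i+H_p(x_i,D\bar u(x_i))|^2d\rho\le C.$$

(b) There is $K$ such that, for all large $N$, (EN) has a symmetric solution with $\operatorname{osc}v_i\le K$.

Since $\chi$ is bounded, a sequence of solutions of (EN) converges uniformly modulo constants **if and only if** its oscillations are bounded, and such sequences exist.

**Theorem 3.** Let $d\le3$ and let $\mathbb A$ be a ball. For large $N$, every symmetric solution of (EN) satisfies $|\lambda-\bar\lambda|\le C(\log N)^{-1/2}$.

I do not exclude sequences of ergodic solutions with unbounded oscillation; Theorem 3 controls only their payoffs, under its own hypotheses. I also do not claim that the rates for the values are optimal.

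### Method

Like Bressan and Priuli [BP], we single out solutions by a boundedness condition. Nash systems have no comparison principle. For two players on the line, they select solutions by a growth condition. They then show that any other orbit separates from a reference orbit at an exponential rate, and so violates that condition.

Here the reference orbit is the mean field equilibrium. The quantity forced to grow geometrically is the total energy of the players' deviations from it. Boundedness then makes this energy $O(1)$ per unit time, instead of $O(N)$.

To prove the growth inequality, we combine Lasry–Lions duality [LL] with Lacker's averaging of Girsanov densities [La]. We modify the densities so that they remain usable over long times, and we control the boundary term by entropy. We also use Widman's hole-filling device, Datko's argument for exponential decay, and exponential test functions as in [BF1, BF2].

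## 2. Preliminaries

Unless stated otherwise, constants do not depend on $N$, $T$ or $\mathbb A$. They depend on the data only through the bounds above. In particular, they and $R_0$ can be chosen uniformly for the couplings $\theta F$, $0\le\theta\le1$.

By fact 1 and parabolic regularity, all space derivatives of $Du$ are bounded uniformly in $T$.

We also allow $T=\infty$, with no terminal condition. In that case put $U(t,y,m)=\chi(y,m)-\bar\lambda t$; otherwise put $U=U^T$. By compactness, fact 2 and the finite-horizon case of Lemma 1 below, each $m_0$ gives a solution of (MFG) on $[0,\infty)$ with the same bounds and with $u(t,\cdot)=U(t,\cdot,m_t)$.

A *reference solution* is a finite-horizon solution of (MFG), one of these limits, or $(\bar u-\bar\lambda t,\bar m)$.

**Convention at the terminal time.** If $T<\infty$, set $\beta=0$ after $T$ and continue $m$ by the heat equation. Let $\sigma$ be Lebesgue measure on $[0,T]$ plus a unit atom at $T$. At that atom, $F$ is to be read as $G$. If $T=\infty$, $\sigma$ is Lebesgue measure. Integrals against $\sigma$ are over intervals $(q,r]$.

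Let $P_{q,r}$ be the transition operators of $\Delta+\beta\cdot D$. Doeblin's condition and parabolic regularity give $\omega\in(0,1]$ with
$$\|P_{q,r}\varphi-\langle\varphi,m_r\rangle\|_s\le Ce^{-\omega(r-q)}\|\varphi\|_s,\qquad C^{-1}\le m_r\le C\quad(r\ge1).\tag{1}$$

**Lemma 1.** $|U(t,y,m')-U(t,y,m)|\le C\|m'-m\|_{-s}$. Consequently $\operatorname{osc}_{y,m}U(t,\cdot,\cdot)\le K_0$ for a constant $K_0$.

*Proof.* It suffices to treat $T<\infty$. Take two solutions, and put
$$\eta=m'-m,\qquad g_r=F(\cdot,m'_r)-F(\cdot,m_r),\qquad A=\int_t^T\!\!\int|\beta'-\beta|^2dm'_r\,dr.$$
Let $\nu$ be the flow with drift $\beta$ started from $m'_t$. Starting from $m'_t$, compare the controls $\beta$ and $\beta'$ in each of the two environments. Optimality, uniform convexity and monotonicity give
$$cA\le\int_t^T\langle g_r,\nu_r-m'_r\rangle d\sigma\le\int_t^T\langle g_r,\nu_r-m_r\rangle d\sigma\le C\|\eta_t\|_{-s}\sup_{r\in[t,T]}\|\eta_r\|_{-s}.$$
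Duhamel's formula and (1) give
$$\sup_{r\in[t,T]}\|\eta_r\|_{-s}^2+\int_t^T\|\eta_r\|_{-s}^2dr\le C(\|\eta_t\|_{-s}^2+A).$$
So the left side is at most $C\|\eta_t\|_{-s}^2$, for every $t$. Hence the tail integral decays exponentially, and $\|\eta_r\|_{-s}\le Ce^{-c(r-t)}\|\eta_t\|_{-s}$. Finally, $|u'-u|(t,y)\le\int_t^T\|g_r\|_\infty d\sigma$. ∎

## 3. Comparison with a reference solution

Let $v$ solve (N), with $T\le\infty$. A solution of (EN) is regarded as the solution $v_i(x)-\lambda_it$ with $T=\infty$. Fix a reference solution with the same horizon, and set
$$e_i(t,x)=v_i(t,x)-u(t,x_i),\qquad a_i=\alpha_i-\beta(t,x_i).$$
For $t\ge T$ set $e_i=0$ and $\alpha_i=0$. Write $|a|^2=\sum_i|a_i|^2$. For fixed $N$, $a$ is bounded.

Along the equilibrium process,
$$de_i=-c_i\,dr-f_i\,\sigma(dr)+\sqrt2\,De_i\cdot dB,\tag{2}$$
where
$$c_i=L(x_i,\alpha_i)+\alpha_i\cdot Du+H(x_i,Du),\qquad f_i=F(x_i,m_x^{N,i})-F(x_i,m_r).$$

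The uniformly convex function $\alpha\mapsto L+\alpha\cdot Du$ is minimized at $\beta\in\mathbb A$. After adding $\alpha\cdot D_ie_i$, it is minimized over $\mathbb A$ at $\alpha_i$. Hence, for some $\kappa>0$,
$$\kappa|a_i|^2\le c_i\le C|a_i|^2,\qquad c_i+\kappa|a_i|^2\le-a_i\cdot D_ie_i.\tag{3}$$

Start $X$ at a point $x$ at time $0$, and define
$$A(t)=\mathbb E\int_0^t|a|^2dr,\qquad \eta_r=m^N_{X_r}-m_r,\qquad V_r=N\|\eta_r\|^2_{-s},\qquad \pi_r=m_r^{\otimes N}.$$
With $g_r=F(\cdot,m^N_{X_r})-F(\cdot,m_r)$, we have
$$f_i=g_r(X^i_r)+O(1/N),\qquad\|g_r\|_s\le C\sqrt{V_r/N}\le C,\qquad\langle g_r,\eta_r\rangle\ge0.\tag{4}$$

All our estimates hold for any starting time and point. By the Markov property they also hold conditionally at later times. We call this *restarting*.

**The empirical measure.** For $\varphi_q=P_{q,r}\varphi$, Itô's formula gives
$$N\langle\varphi,\eta_r\rangle=\sum_i\int_0^ra_i\cdot D\varphi_q(X^i_q)\,dq+N\langle\varphi_0,\eta_0\rangle+\sqrt2\sum_i\int_0^rD\varphi_q(X_q^i)\cdot dB^i.\tag{5}$$
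Write this as $\sqrt N\eta_r=Y_r+Y_r'$, where $Y_r$ comes from the first sum. By (1) and the Itô isometry in $H^{-s}$,
$$\|Y_r\|_{-s}\le C\int_0^re^{-\omega(r-q)}|a|\,dq,\qquad\mathbb E\|Y'_r\|_{-s}^2\le C(1+e^{-\omega r}V_0).$$
Therefore
$$\begin{aligned}\mathbb EV_r&\le C\Big(1+e^{-\omega r}V_0+\int_0^re^{-\omega(r-q)}dA(q)\Big),\\ \int_0^t\mathbb EV_r\,d\sigma&\le C\big(1+t+V_0+A(t)\big).\end{aligned}\tag{6}$$

**Entropy.** Let $h(r)=\operatorname{Ent}(\operatorname{Law}X_r\mid\pi_r)$. Girsanov's theorem and heat kernel bounds give $h(1)\le CN+A(1)/4$.

For $r\ge1$, $\pi_r$ satisfies a logarithmic Sobolev inequality uniformly in $N$, by (1), bounded perturbation and tensorization. After decreasing $\omega$, the entropy dissipation formula gives $h'\le-\omega h+\frac12\mathbb E|a|^2$. Thus
$$h(r)\le C\Big(Ne^{-\omega r}+\int_0^re^{-\omega(r-q)}dA(q)\Big),\qquad r\ge1.\tag{7}$$

**Bounded solutions.** Call $v$ a *$K$-solution* if $\operatorname{osc}_xv_i(t,\cdot)\le K$ for all $i,t$. In Sections 4 and 5, $v$ is a $K$-solution and constants may depend on $K$.

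Since $0\le c_i\le-a_i\cdot D_ie_i$ and $|f_i|\le C$, the maximum principle gives
$$\min e_i(r,\cdot)-C\le e_i(t,\cdot)\le\max e_i(r,\cdot)+C\qquad(t\le r\le t+1).$$
Together with (2) and (3), this yields
$$\operatorname{osc}_{[t,t+1]\times(\mathbb T^d)^N}e_i\le C,\qquad A(1)\le CN.\tag{8}$$

## 4. The energy estimate

**Proposition 2.** For $N\ge N_0(K)$, every $K$-solution and every reference solution satisfy
$$\mathbb EV_t+A(t+1)-A(t)\le C(1+e^{-\gamma t}V_0).$$
Moreover $h(t)\le C(1+Ne^{-\gamma t})$ for $t\ge1$.

*Proof.* Fix integers $0\le t\le t'\le N^{1/4}$ and a number $\Lambda\ge2$. Until $\Lambda$ is chosen in Step 5, constants $C$ do not depend on it, and $N$ is large in terms of $\Lambda$. Let $\Gamma(n)$ be the supremum of $A(n)/N$ over all starting times and points.

### Step 1. Bounded Girsanov weights

Start from $\zeta_i(0)=1$. On $[0,t]$, let $\zeta_i$ follow
$$d\zeta_i=-dM_i,\qquad dM_i=\zeta_i\,a_i\cdot dB^i/\sqrt2,$$
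with two corrections:

- It is reflected downwards at the level $\Lambda$.
- At each integer $n\le t$, it is replaced by $\zeta_i+p(1-\zeta_i)_+$. The deterministic number $p=p_{i,n}\in[0,1]$ is chosen so that $\mathbb E\zeta_i(n)=1$.

Such a $p$ exists because reflection only lowers the mean. After time $t$, freeze $\zeta_i$ and $M_i$. Without the corrections, $\zeta_i$ would be the density for player $i$'s unilateral deviation to $\beta$.

Write $\xi_i=1-\zeta_i=M_i+J_i$, where $J_i$ collects the corrections. When no time is shown, $\xi_i$ means $\xi_i(t)$. Put
$$\mathcal D_i=\mathbb E\int_0^t(1+\zeta_i)|a_i|^2dr.$$
For all times $r$ and integers $n$,
$$|\xi_i(r)|\le\Lambda,\quad\mathbb E\xi_i(n)=\mathbb EJ_i(n)=0,\quad\mathbb E\xi_i(r)^2\le\mathbb E\langle M_i\rangle_t\le\Lambda\mathcal D_i,\quad\mathbb E\!\int|dJ_i|\le\frac{\mathcal D_i}{2\log\Lambda}.\tag{9}$$
The second moment bound holds because both corrections move $\zeta_i$ towards $1$.

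For the last bound, apply Itô's formula to $\zeta_i\log\zeta_i-\zeta_i+1\ge0$. Its drift is $\zeta_i|a_i|^2/4$, the jumps decrease it, and each unit of reflection decreases it by $\log\Lambda$. So the expected reflection is at most $\mathcal D_i/(4\log\Lambda)$. The expected total size of the jumps equals the expected reflection.

### Step 2. Duality

Apply Itô's formula to $e_i\xi_i$ on $[0,t']$. Before time $t$, (3) shows that the term in $c_i$ and the covariation add up to
$$-\xi_ic_i+\zeta_ia_i\cdot D_ie_i\le-c_i-\kappa\zeta_i|a_i|^2.$$
On each interval $(n,n+1]$ we may subtract a constant from $e_i$, because $\mathbb E\xi_i$ vanishes at integers. By (8), the corrections therefore contribute at most $C\,\mathbb E\int|dJ_i|$.

For any set $I$ of players, with $\mathcal D_I=\sum_I\mathcal D_i$, we obtain
$$\kappa\mathcal D_I\le\Psi_I+\Phi_I+C\,\mathbb E\sum_I|\xi_i|\mathcal E_i+\frac{C\mathcal D_I}{\log\Lambda},\tag{10}$$
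where
$$\Psi_I=-\mathbb E\sum_Ie_i(t',X_{t'})\xi_i,\qquad\Phi_I=-\mathbb E\sum_I\int_0^{t'}\xi_i(r-)f_i\,d\sigma,\qquad\mathcal E_i=\mathbb E\Big[\int_t^{t'}|a_i|^2dr\,\Big|\,\mathcal F_t\Big].$$
We omit $I$ when it contains all players. Note that $A(t)\le\mathcal D$.

### Step 3. The coupling term

Put $b(t)=\int_0^{t'}e^{-\omega|q-t|}dA(q)$ and $|\xi|^2=\sum_i\xi_i^2$. We claim that
$$\Phi\le\Big(\frac\kappa4+\frac{C(1+\Gamma(t'))}{\log\Lambda}\Big)\mathcal D+C\big(1+t+V_0+N^{-1/2}A(t')+\mathcal R\big).\tag{11}$$
Here $\mathcal R=0$ if $t'=t$, and otherwise
$$\mathcal R=b(t)+N^{-1/2}\,\mathbb E\Big[|\xi|\Big(V_t+\sum_i\mathcal E_i\Big)\Big].$$

Let $\epsilon>0$ be a small fixed constant. By (4) and (9), replacing $f_i$ by $g_r(X^i_r)$ costs at most
$$C(1+t')(\Lambda\mathcal D/N)^{1/2}\le\epsilon\mathcal D+1.\tag{12}$$
It remains to bound $-N\,\mathbb E\int_0^{t'}\langle g_r,\mu_r\rangle d\sigma$, where $\mu_r=\frac1N\sum_i\xi_i(r-)\delta_{X^i_r}$.

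Let $\varphi_q=P_{q,r}\varphi$, evaluated at $X^i_q$ in the $i$-th summand. Since $\xi_i+\zeta_i=1$, Itô's formula gives
$$\begin{aligned}N\langle\varphi,\mu_r\rangle={}&\sum_i\int_0^{r\wedge t}a_i\cdot D\varphi_q\,dq+\sum_i\int_t^{r\vee t}\xi_i\,a_i\cdot D\varphi_q\,dq\\&+\sum_i\int_0^r\big(\sqrt2\,\xi_i(q)D\varphi_q\cdot dB^i+\varphi_q\,dM_i\big)+\sum_i\int_{(0,r)}\varphi_q\,dJ_i.\end{aligned}\tag{13}$$
This is an identity in $H^{-s}$, so we may pair it with the random function $g_r$. We estimate the four contributions to $\Phi$.

*First sum, $r\le t$.* By monotonicity,
$$-\sqrt N\langle g_r,Y_r\rangle\le\sqrt N\langle g_r,Y'_r\rangle\le C\sqrt{V_r}\,\|Y'_r\|_{-s}.$$
By (6) and Young's inequality, this contributes at most $\epsilon\mathcal D+C(1+t+V_0)$.

*First sum, $r>t$.* It is bounded by
$$Ce^{-\omega(r-t)}\sqrt{V_r}\int_0^te^{-\omega(t-q)}|a|\,dq.$$
By (6), it contributes at most $C(1+V_0+b(t))$.

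*Second sum.* It is present only for $r>t$, and is bounded by
$$CN^{-1/2}|\xi|\sqrt{V_r}\int_t^re^{-\omega(r-q)}|a|\,dq.$$
Restarting (6) at $t$ bounds its contribution by $CN^{-1/2}\mathbb E[|\xi|(t'+V_t+\sum_i\mathcal E_i)]$. The part containing $t'$ is handled as in (12).

*Third sum.* By (1), (9) and independence of the $B^i$, its squared $H^{-s}$ norm has expectation at most $C\Lambda\mathcal D$. By (4) and (6), it contributes at most
$$\epsilon\mathcal D+C\Lambda\frac{1+t'}N\big(1+t'+V_0+A(t')\big)\le\epsilon\mathcal D+1+V_0+N^{-1/2}A(t').$$

*Fourth sum.* By (1), $P_{q,r}g_r=\langle g_r,m_r\rangle+O(e^{-\omega(r-q)})$. By Fubini's theorem and optional projection, the contribution is
$$-\sum_i\mathbb E\int\psi(q,X_q)\,dJ_i(q)+O\Big(\frac{\mathcal D}{\log\Lambda}\Big),\qquad\psi(q,x)=\mathbb E\Big[\int_q^{t'}\langle g_r,m_r\rangle d\sigma\,\Big|\,X_q=x\Big].$$
Average (2) over $i$, using
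$$\frac1N\sum_if_i=\langle g_r,m_r\rangle+O\big((1+V_r)/N\big).$$
With (6) restarted at $q$, this shows that $\psi-\frac1N\sum_ie_i$ is within $C(1+\Gamma(t'))$ of a constant. By (8), $\psi$ has oscillation at most $C(1+\Gamma(t'))$ on each unit time interval.

Since $\mathbb EJ_i$ vanishes at integers, we may subtract a constant from $\psi$ on each $(n,n+1]$. So the contribution is at most $C(1+\Gamma(t'))\mathcal D/\log\Lambda$. This proves (11).

### Step 4. The boundary term

We may centre $e_i(t',\cdot)$, so that $|e_i(t',\cdot)|\le C_0$. Since $\mathbb E|\xi_i|\le2$, we always have $\Psi\le CN$.

A better bound holds after waiting for a time $S=\lceil\omega^{-1}\log N\rceil$. Suppose $t+2S\le N^{1/4}$. Restart (7) at $t$ and average over the integers in $[t+S,t+2S]$. This gives an integer $t'$ in that interval with
$$\mathcal I:=\mathbb E\operatorname{Ent}\big(\operatorname{Law}(X_{t'}\mid\mathcal F_t)\mid\pi_{t'}\big)\le C\big(1+A(t+2S)/S\big).\tag{14}$$
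The martingales $M_i$ are orthogonal. So for each fixed configuration $z$ and each $k>0$,
$$\mathbb E\exp\Big(-k\sum_Ie_i(t',z)M_i(t)-\frac{k^2C_0^2}2\sum_I\langle M_i\rangle_t\Big)\le1.$$
Apply the variational inequality for entropy to the joint law of the past $\mathcal F_t$ and $X_{t'}$, relative to $\mathbb P|_{\mathcal F_t}\otimes\pi_{t'}$. It gives
$$-\mathbb E\sum_Ie_i(t',X_{t'})M_i(t)\le\mathcal I/k+kC_0^2\Lambda\mathcal D_I/2.$$
Taking $k$ small and using (9) for $J_i$, we get
$$\Psi_I\le C\Lambda\,\mathcal I+\Big(\frac\kappa4+\frac C{\log\Lambda}\Big)\mathcal D_I.\tag{15}$$

### Step 5. A crude bound, and the choice of $\Lambda$

There is $C_1\ge1$ such that, if $\log\Lambda\ge C_1(1+\Gamma(t'))$, all the multiples of $\mathcal D$ in (10), (11) and (15) can be absorbed on the left.

Take $t'=t$, and use $\Psi\le CN$ and $V_0\le CN$. Under the same condition on $\Lambda$ we get $\Gamma(t)\le C_2$, with $C_2$ independent of $\Lambda$. By (8), $\Gamma(t)\le\Gamma(t-1)+C_3$.

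Fix $\log\Lambda=C_1(1+C_2+C_3)$. Induction on $t$ gives
$$A(t)\le C_2N\qquad\text{for integers }t\le N^{1/4}.\tag{16}$$

From now on, constants may depend on $\Lambda$. Choose $t'$ as in (14), and enlarge $\mathcal E_i$ and $b(t)$ by integrating up to $t+2S$. We have $|\xi|\le\Lambda\sqrt N$ and $\mathbb EV_t\le C(1+V_0+b(t))$. So (10), (11) and (15) give
$$\mathcal D\le C\Big(1+t+V_0+b(t)+\frac{A(t+2S)}S+\mathbb E\sum_i\big(|\xi_i|+N^{-1/2}|\xi|\big)\mathcal E_i\Big).\tag{17}$$

### Step 6. Excess energy grows geometrically

For $t\ge S$,
$$b(t)\le A(t+2S)-A(t-S)+A(t)/N.$$
The last term of (17) is at most $C(A(t+2S)-A(t))$. So for large $N$,
$$A(t-S)\le C(t+V_0)+C\big(A(t+2S)-A(t-S)\big)+\tfrac12A(t+2S).$$
Add $CA(t-S)$ to both sides. For a constant $\theta<1$,
$$A(t-S)\le\theta A(t+2S)+t+V_0.$$
Iterate this $O(\log N)$ times and use (16). We obtain
$$A(t)\le C(t+S+V_0),\qquad t\le N^{1/5}.\tag{18}$$
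The next two steps remove the term $S$, which Section 5 cannot tolerate.

### Step 7. A few players cannot carry the excess

Let $A_i(t)=\mathbb E\int_0^t|a_i|^2dr$ and $A_I=\sum_IA_i$. We claim that, for every $z\in[-\Lambda,\Lambda]^N$,
$$\sum_i|z_i|A_i(2S)\le C(1+|z|+V_0).\tag{19}$$
If $V_0>S$, this follows from (18).

Otherwise, let $I=\{i:A_i(2S)\ge1/S\}$. By (18), $|I|\le CS^2$ and $\sum_{i\notin I}A_i(2S)^2\le C$. So the players outside $I$ contribute at most $C|z|$.

For $t=2kS$ with $1\le k\le S$, estimates (4), (6) and (18) give $|\Phi_I|\le CS^4/\sqrt N\le1$. Then (10), (14), (15) and (18) give
$$A_I(2kS)\le Ck+C\big(A_I(2(k+1)S)-A_I(2kS)\big).$$
Rearrange as in Step 6 and iterate from $k=1$ to $S$. For some $\theta<1$, this gives $A_I(2S)\le C+C\theta^SS^2\le C$, which proves (19).

### Step 8. The local bound

Let $t\le S$, and restart (18) and (19) at $t$. The last term of (17) is then at most $C(1+\mathbb E|\xi|+\mathbb EV_t)$.

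The term $\mathbb E|\xi|\le(\Lambda\mathcal D)^{1/2}$ can be absorbed, and $A(t+2S)/S\le C(1+V_0)$. With $\tilde A(q)=A(q\wedge3S)$, we conclude that
$$\tilde A(t)\le C\Big(1+t+V_0+\int_0^\infty e^{-\omega|q-t|}d\tilde A(q)\Big).$$
By (18), this also holds for integers $t>S$.

Multiply by $\epsilon e^{-\epsilon t}$, where $\epsilon\le\omega/2$, and sum over integers $t\ge0$:
$$\int_0^\infty e^{-\epsilon q}d\tilde A\le C(\epsilon^{-1}+V_0)+C\epsilon\int_0^\infty e^{-\epsilon q}d\tilde A.$$
Here $C$ does not depend on $\epsilon$, so the last term can be absorbed for $\epsilon\le\epsilon_0$. Taking $\epsilon=\min(\epsilon_0,1/n)$ gives
$$A(n)\le C(n+V_0),\qquad1\le n\le3S.\tag{20}$$

### Step 9. All times

Restarting (6) and (20) at any time $t$ gives
$$\sum_{r=1}^n\mathbb EV_{t+r}\le C_4(n+\mathbb EV_t),\qquad n\le3S.$$
Fix $n\ge2C_4$. Then some $r\in\{1,\dots,n\}$ satisfies $\mathbb EV_{t+r}\le C_4+\frac12\mathbb EV_t$.

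Hence there are times $t_k$, with $t_0=0$ and gaps between $1$ and $n$, such that $\mathbb EV_{t_k}\le2C_4+2^{-k}V_0$. Restarting (6) and (20) at each $t_k$ proves the first assertion. The second follows from (7), taking $\gamma<\omega$. ∎

## 5. Decay of oscillation

The next lemma is a form of a classical property of BMO martingales [K].

**Lemma 3.** Let $P,Q$ be laws of diffusions with noise $\sqrt2\,dB$ and the same initial law, whose bounded drifts differ by $a$. Let $\tau$ be a finite stopping time such that
$$\mathbb E_P\Big[\int_{\tau'}^\tau|a|^2dr\,\Big|\,\mathcal F_{\tau'}\Big]\le M\quad\text{for all stopping times }\tau'\le\tau.$$
If $E\in\mathcal F_\tau$ and $Q(E)\ge p>0$, then $P(E)\ge c(M,p)>0$, independently of the dimension.

*Proof.* Over a stretch of time on which $\int|a|^2\le b$, both Girsanov densities have second moment at most $e^{b/2}$.

Let $\tau_n$ be the first time that $\int_0^{\cdot\wedge\tau}|a|^2$ reaches $2Mn$. On $\{\tau_n<\infty\}$, Markov's inequality gives $P(\tau_{n+1}=\infty\mid\mathcal F_{\tau_n})\ge\frac12$. By Cauchy–Schwarz, $Q(\tau_{n+1}=\infty\mid\mathcal F_{\tau_n})\ge e^{-M}/4$.

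Choose $n=n(M,p)$ with $Q(\tau_n<\infty)\le p/2$. Cauchy–Schwarz on $E\cap\{\tau_n=\infty\}$ gives $P(E)\ge e^{-Mn}p^2/4$. ∎

**Lemma 4.** There is $\ell=\gamma^{-1}\log N+O(1)$ with the following property. Fix a reference solution. If $\pi_\ell(E)\ge\frac12$, then $\mathbb P_x(X_\ell\in E)\ge c$ for every $x$.

*Proof.* At $t_1=\gamma^{-1}\log N$, Proposition 2 gives $h(t_1)\le C$. Let $Q$ be the law obtained when all players switch to $\beta$ at time $t_1$.

Under $Q$, the entropy relative to $\pi_r$ decays exponentially. By Pinsker's inequality, $Q(X_\ell\in E)\ge\frac38$ when $\ell-t_1$ is a large enough constant.

Let $Q^*$ have the same dynamics on $[t_1,\ell]$, started from $\pi_{t_1}$. On this interval, $\operatorname{Ent}(Q\mid Q^*)\le C$. Under $Q^*$ the players are independent with law $m_r$, so $\mathbb E\|\eta_r\|^2_{-(s-2)}\le C/N$. The equation for $\eta$ and Doob's inequality then give $\mathbb E_{Q^*}\sup_{[t_1,\ell]}V_r\le C$.

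By the entropy inequality, $Q(\sup_{[t_1,\ell]}V_r\ge M)\le\frac18$ for a large constant $M$.

Let $\tau=\ell\wedge\inf\{r\ge t_1:V_r\ge M\}$. Restarting Proposition 2 verifies the hypothesis of Lemma 3 on $[t_1,\tau]$. Apply that lemma to the event $\{X_\ell\in E,\ \sup_{[t_1,\ell]}V_r<M\}$. ∎

Define $\varrho_i(t,x)=v_i(t,x)-U(t,x_i,m^N_x)$ for $t<T$, and $\varrho_i=0$ for $t\ge T$.

**Proposition 5.** For a $K$-solution and $N\ge N_0(K)$,
$$\min\varrho_i(t+\ell,\cdot)-C\varepsilon_N\le\varrho_i(t,\cdot)\le\max\varrho_i(t+\ell,\cdot)+C\varepsilon_N,\tag{21}$$
$$\operatorname{osc}\varrho_i(t,\cdot)\le(1-c)\operatorname{osc}\varrho_i(t+\ell,\cdot)+C\varepsilon_N.\tag{22}$$

*Proof.* Take $t=0<T$. Subtract one constant from $\varrho_i$ and $e_i$ so that $\varrho_i(\ell,\cdot)$ has range $[-O,0]$. Here $O\le K+K_0$.

Given $x$, use the reference solution started from $m^N_x$. Then $e_i(0,x)=\varrho_i(0,x)$ and $V_0=0$. Proposition 2, (4) and Lemma 1 give
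$$\mathbb E\int_0^\ell|f_i|\,d\sigma+\mathbb E|e_i-\varrho_i|(\ell,X_\ell)\le C\varepsilon_N.$$
Since $c_i\ge0$, (2) yields
$$\varrho_i(0,x)\ge\mathbb E_x\varrho_i(\ell,X_\ell)-C\varepsilon_N.\tag{23}$$

By (3), $c_i\le k|De_i|^2$ with $k=1/(4\kappa)$. Let $M^*$ be the supremum of $e_i$ over $[0,\ell]\times(\mathbb T^d)^N$. For $r\le\ell$, Itô's formula gives
$$\mathbb E\,e^{ke_i(r,X_r)}\le\mathbb E\,e^{ke_i(\ell,X_\ell)}+Ce^{kM^*}\varepsilon_N.$$
We have $e_i(\ell,\cdot)\le C$ and $\operatorname{osc}e_i(r,\cdot)\le C$. Taking the supremum over $r$ gives $e^{kM^*}\le C+C\varepsilon_Ne^{kM^*}$, so $M^*\le C$. Taking $r=0$ now gives
$$e^{k\varrho_i(0,x)}\le\mathbb E_x\,e^{k\varrho_i(\ell,X_\ell)}+C\varepsilon_N.\tag{24}$$
Inequalities (23) and (24) imply (21).

Apply Lemma 4 with one fixed reference solution. One of the sets $\{\varrho_i(\ell,\cdot)\ge-O/2\}$ and $\{\varrho_i(\ell,\cdot)\le-O/2\}$ contains $X_\ell$ with probability at least $c$, for every $x$.

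In the first case, (23) gives $\varrho_i(0,\cdot)\ge-O+cO/2-C\varepsilon_N$. In the second, (24) gives $\varrho_i(0,\cdot)\le-c'O+C\varepsilon_N$, because $O$ is bounded. Either bound, together with (21), proves (22). ∎

## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Take $K=K_0+2$. At time $T$, $\operatorname{osc}v_i\le K_0$. Let $[t_*,T]$ be the largest interval on which $v$ is a $K$-solution.

On this interval, iterating (22) until the time passes $T$ gives $\operatorname{osc}\varrho_i\le C\varepsilon_N$. For large $N$, independently of $T$, this implies $\operatorname{osc}v_i\le K_0+1$ there. By continuity, $t_*=0$.

Iterating (21) gives the second estimate, since $\ell\asymp\log N$. The remaining assertions are Proposition 2. ∎

### Proof of Theorem 2(a)

Here $\varrho_i(t,x)=v_i(x)-\chi(x_i,m^N_x)-(\lambda_i-\bar\lambda)t$. Its oscillation does not depend on $t$, so (22) bounds it by $C\varepsilon_N$.

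Evaluating (21) at a maximum point and at a minimum point gives $|\lambda_i-\bar\lambda|\,\ell\le C\varepsilon_N$.

Finally, apply Proposition 2 with the stationary reference solution. Integrate the starting point against $\rho$, use convexity of entropy, and let $t\to\infty$. ∎

### Proof of Theorem 2(b)

**When $\mathbb A$ is a ball.** Consider the Banach space of symmetric $N$-tuples $v$ of $C^1$ functions with mean zero. Given $v$ and $\theta\in[0,1]$, form the feedbacks $\alpha_j$ and solve
$$\lambda-\Delta w_i+H_{\mathbb A}(x_i,D_iw_i)-\sum_{j\ne i}\alpha_j\cdot D_jw_i=\theta F(x_i,m^{N,i}_x),\qquad\int w_i=0.$$
This is a scalar ergodic Bellman equation with bounded drift and cost. It has a unique solution, bounded in each $W^{2,p}$, $p<\infty$, independently of $v$ and $\theta$.

So $(\theta,v)\mapsto w$ is continuous and compact, and it preserves symmetry. By Schauder theory, its fixed points solve (EN) with coupling $\theta F$.

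Let $\Omega=\{\operatorname{osc}v_1<K_0+2,\ \|v\|_{C^1}<M\}$, where $M$ exceeds the bound on the range of the map. By part (a), for large $N$ every fixed point in $\overline\Omega$ has oscillation at most $K_0+1$. Hence none lies on $\partial\Omega$.

At $\theta=0$ the map is constant. Indeed $w_i=u_0(x_i)$, where $u_0$ solves the uncoupled ergodic equation, and this point lies in $\Omega$. The Leray–Schauder degree is therefore $1$, and there is a fixed point at $\theta=1$. The threshold on $N$ does not depend on the radius $R$.

**When $\mathbb A=\mathbb R^d$.** Fix a large $N$. It suffices to bound $Dv$ for the solutions just constructed, uniformly in $R$, because the constraint is then inactive for large $R$. In this argument, constants may depend on $N$.

Let $\mathcal L=\Delta+\sum_j\alpha_j\cdot D_j$. We have $|\alpha_i|\le C(1+|D_iv_i|)$ and $|\mathcal Lv_i|\le C(1+|Dv_i|^2)$. So for large $k$,
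$$\mathcal Le^{\pm kv_i}\ge c|Dv_i|^2-C.\tag{25}$$

Let $\tau$ be the exit time from a small ball $B_r(x_0)$. By (25), $\mathbb E\int_0^\tau|\alpha|^2\le C(1+\mathbb E\tau)$. Itô's formula for $|X-x_0|^2$ gives
$$2dN\,\mathbb E\tau\le r^2+\mathbb E\tau+Cr^2(1+\mathbb E\tau).$$
Hence $\mathbb E\tau\le Cr^2$ from every starting point.

Lemma 3 therefore applies, with $Q$ the driftless law. Split the sphere according to whether $v_i$ lies above or below the midpoint of its range on $B_r$. One of the two parts is hit with probability at least $c$ from every point of $B_{r/2}$. By (25),
$$\operatorname{osc}_{B_{r/2}}v_i\le(1-c)\operatorname{osc}_{B_r}v_i+Cr^2.$$
So the solutions are equicontinuous.

Apply the Gagliardo–Nirenberg inequality $\|Dw\|_{L^{2p}}^2\le C\|w\|_\infty\|w\|_{W^{2,p}}$ to $v$ minus a mollification of $v$. By equicontinuity,
$$\|Dv\|^2_{L^{2p}}\le\epsilon\|v\|_{W^{2,p}}+C_\epsilon.$$
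Since $|\Delta v|\le C(1+|Dv|^2)$, elliptic estimates bound $v$ in $W^{2,p}$. Taking $p>Nd$ bounds $Dv$. ∎

## 7. Proof of Theorem 3

Let $v$ be any symmetric solution of (EN), with $\mathbb A$ a ball. Constants may now depend on its radius. The running costs are bounded, so $|\lambda|\le C$ and $|\mathcal Lv_i|\le C$.

**Lemma 6.** If $d\le3$, then $|v_k-v_l|\le C$ for all $k,l$ and all large $N$.

*Proof.* Suppose that $Z=\max_{k,l,x}(v_k-v_l)\to\infty$ along a sequence $N\to\infty$.

*Nearby players have nearby values.* The function $z=v_k-v_l$ vanishes on $\{x_k=x_l\}$, and $|\Delta z|\le C+C\sqrt N|Dz|$. The heat semigroup gives the dimension-free inequality
$$\|Dz\|_\infty\le q^{-1/2}\|z\|_\infty+2q^{1/2}\|\Delta z\|_\infty,\qquad q>0.$$
Taking $q=c/N$ yields $\|Dz\|_\infty\le C\sqrt N(Z+1)$.

Put $r=N^{-3/5}$, and say that $k,l$ are *in contact* when $|x_k-x_l|\le r$. Contact implies $|v_k-v_l|=o(Z)$.

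*Contact estimates.* Let
$$\Theta_{kl}=r^{-d}\int_1^2\mathbf 1\{|X^k_t-X^l_t|\le r\}\,dt.$$
The law of any three players solves a Fokker–Planck equation with bounded measurable drift, and so does the law of a difference $X^k-X^l$. Aronson's Gaussian bounds [A] therefore apply, uniformly in $N$.

In particular, on $[1,2]$ these densities lie between $c$ and $C$, so $\mathbb E\Theta_{kl}\ge c$. Given $\mathcal F_t$, the expected remaining part of $\Theta_{kl}$ is at most $\phi(X^k_t-X^l_t)$, for a function $\phi$ with
$$\|\phi\|_{L^1}\le C,\qquad\|\phi\|_\infty\le C\int_0^1\min(r^{-d},q^{-d/2})\,dq\le C/r.$$
The last inequality uses $d\le3$. It follows that $\mathbb E\Theta_{kl}^2\le C/r$, and $\mathbb E\Theta_{kl}\Theta_{kl'}\le C$ for $l\ne l'$. So, for $k\notin I$,
$$\mathbb E\Big(\sum_{l\in I}\Theta_{kl}\Big)^2\le C(|I|^2+|I|/r).\tag{26}$$

*Separated groups.* Put $w_{kl}=1-(v_k-v_l)/Z\ge0$. Replacing an index by a set will mean averaging over that set. For each such function, $w(X_t)+C(2-t)/Z$ is a nonnegative supermartingale on $[0,2]$.

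Call disjoint sets $I,I'$ (depending on $N$) *separated* if $w_{II'}(x)=o(1)$ for some configuration $x$. By the definition of $Z$, there are separated singletons.

Start $X$ at such an $x$, and let $\epsilon\to0$ slowly enough. Call $k\in I$ *good* if $w_{kI'}(X_t)\le\epsilon$ on $[0,2]$. Call $l\in I'$ good if $w_{Il}(X_t)\le\epsilon$ there. By the maximal inequality, the expected fraction of bad players in each set is $o(1)$.

*Enlarging a group.* Suppose $n=|I|\le1/r$ and $|I'|=o(N)$. For $p\notin I\cup I'$, let $\Xi_p=\sum_{k\in I\text{ good}}\Theta_{kp}$. By (26) and Cauchy–Schwarz,
$$\sum_p\mathbb E\Xi_p\ge cnN-o(nN),\qquad\mathbb E\Xi_p^2\le Cn/r.$$
Hence $\sum_p\mathbb P(\Xi_p>0)\ge cnNr$.

If $\Xi_p>0$, then $w_{pI'}\le2\epsilon$ at some time in $[0,2]$. The supermartingale property, used from the first such time, gives
$$\mathbb P\big(w_{pI'}(X_2)\le6\epsilon\big)\ge\tfrac12\mathbb P(\Xi_p>0).$$
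So in some configuration, at least $cnN^{2/5}$ players $p\notin I'$ have $w_{pI'}\le6\epsilon$. Any nonempty set of these players is separated from $I'$.

*Contradiction.* Apply this enlargement twice to $I$, and then symmetrically twice to $I'$. We obtain separated sets, both of size $n=\lceil1/r\rceil$. By (26),
$$\mathbb E\sum_{k\in I,\ l\in I'\text{ both good}}\Theta_{kl}\ge cn^2-o(n^2)>0.$$
So a good $k$ and a good $l$ come into contact with positive probability. At that moment $w_{kl}=1-o(1)$. But
$$w_{kl}=w_{kI'}+w_{Il}-w_{II'}\le2\epsilon,$$
which is a contradiction. ∎

To finish, we start the game where the average value is extremal. Arguments at extremal continuation values are familiar from repeated games; see [SS].

Use the stationary reference solution, and put
$$\tilde e_i=v_i-\bar u(x_i),\qquad W=\frac1N\sum_i\tilde e_i,\qquad\nu=\lambda-\bar\lambda.$$
Then $\mathcal L\tilde e_i=\nu-c_i-f_i$ is bounded. By Lemma 6, $|\tilde e_i-W|\le C$.

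Start $X$ at a maximum or a minimum point of $W$, and normalize $W$ to vanish there. Let $t=c_0\log N$ and $\tau=t\wedge\inf\{r:|W(X_r)|=N^{1/4}\}$. Since $W$ has one sign,
$$\mathbb E|W(X_\tau)|=|\mathbb EW(X_\tau)|\le Ct,\qquad\text{so}\qquad\mathbb P(\tau<t)\le CtN^{-1/4}.$$

Take the weights of Step 1 *without* corrections. Since the $a_i$ are uniformly bounded, $\mathbb E\zeta_i(t)^2\le N^{1/4}$ if $c_0$ is small. By orthogonality, $\bar\xi=\frac1N\sum_i\xi_i$ has second moment at most $N^{-3/4}$ at every stopping time up to $t$.

Subtract (5) from (13). The terms containing $a_i$ explicitly cancel, leaving the initial term and martingales. Hence
$$\mathbb E\|\mu_r-\eta_r\|_{-s}\le Ce^{-\omega r}+CN^{-3/8}.$$

The computation of Step 2, stopped at $\tau$, gives
$$\frac1N\,\mathbb E\int_0^\tau\sum_ic_i\,dr\le-\frac1N\,\mathbb E\sum_i\tilde e_i(X_\tau)\xi_i(\tau)+\mathbb E\int_0^\tau\big(\nu\bar\xi-\langle g_r,\mu_r\rangle\big)dr+\frac{Ct}N.$$
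The first term on the right is at most $C+N^{1/4}N^{-3/8}$. By monotonicity, $-\langle g_r,\mu_r\rangle\le C\|\mu_r-\eta_r\|_{-s}$. So the whole right side is bounded.

The interval $[\tau,t]$ adds at most $Ct^2N^{-1/4}$ to the left side. Therefore $A(t)\le CN$. By (4) and (6), $\mathbb E\int_0^t|f_i|\,dr\le C\sqrt t$, and so
$$\mathbb EW(X_t)=\nu t+O(\sqrt t).$$
The left side is nonpositive when we start at a maximum, and nonnegative when we start at a minimum. Hence $|\nu|\le C/\sqrt t$. ∎
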